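\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\rs}{\hat{\mathbb C}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\Sc}{\mathbb S^1}
\newcommand{\Dio}{\mathcal D}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Two questions of Herman]{Two questions of Herman on rational maps with a ring of given rotation number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of rational maps of degree $d$ that can be reached by deforming a map together with an invariant Herman ring of fixed Diophantine rotation number. Herman asked whether this set is locally closed, and whether its boundary is a topological manifold. We show that the set is determined by an integer $k\in\{1,\dots,d-2\}$, and that both questions have a negative answer whenever $2k\neq d-1$. This gives counterexamples for every Diophantine rotation number in every degree $d\ge4$, and it covers all Herman rings of that rotation number when $d$ is even.
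\end{abstract}

\maketitle

\section{Introduction}

Among the periodic Fatou components of a rational map, Herman rings are the hardest to locate in parameter space. Attracting basins, parabolic basins and Siegel disks are attached to a periodic point. In particular, having a fixed Siegel disk of a given Diophantine rotation number is an algebraic condition on the map. A Herman ring has no such point, and it can disappear in a limit while its rotation number stays constant, because its modulus can tend to zero.

Let $\Rat_d$ be the space of rational maps of degree $d$. By a \emph{ring} of $f\in\Rat_d$ we mean an invariant Herman ring, that is, a Fatou component $A=f(A)$ on which $f$ is conformally conjugate to an irrational rotation of a round annulus. The ring is \emph{marked} if one of the two components of $\rs\setminus A$ has been chosen as the inner one. A marked ring has a rotation number $\alpha\in\mathbb R/\mathbb Z$, which changes sign if the marking is reversed.

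The first rings were obtained by Herman \cite{Her} from the linearisation of circle diffeomorphisms. Shishikura \cite{Shi} constructed rings by gluing Siegel disks, and proved that a map of degree $d$ has at most $d-2$ cycles of them. Ma\~n\'e \cite{Man} showed that they are unstable. The local picture is given by the theorem of Arnold \cite{Arn} and Risler \cite{Ris} (see also \cite{GY}): a ring with Diophantine rotation number persists along a germ of complex hypersurface of $\Rat_d$. Global results are available for special families. Buff, Fagella, Geyer and Henriksen \cite{BFGH} considered the cubic maps $\lambda z^2(az+1)/(z+a)$, and parametrised those having a ring of given rotation number by the modulus and a twist (compare \cite{FG}). Lim \cite{Lim} described the limits of degenerating rings when the rotation number has bounded type, $0$ and $\infty$ are superattracting, and all other critical points lie on the boundary of the ring. Other degenerate rings were constructed by Yang \cite{Yan}.

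Herman asked about the global picture in the whole of $\Rat_d$, see \cite[Problem 2.89]{HL}. Let $f_0\in\Rat_d$ have a ring $A_0$ with Diophantine rotation number $\alpha$. Let $H=H(f_0,A_0)$ be the set of endpoints of paths $(f_t)_{0\le t\le1}$ in $\Rat_d$ such that $f_t$ has a ring $A_t$ of rotation number $\alpha$, varying continuously in the sense of Carath\'eodory. His questions are the following.
\begin{enumerate}[label=(\alph*)]
\item Is $H$ locally closed in $\Rat_d$?
\item Is the boundary of $H$ in its closure a topological manifold?
\end{enumerate}
Throughout, the boundary is the set $\partial H:=\overline H\setminus H$ of maps that are added when $H$ is closed in $\Rat_d$; this is also the set considered in \cite{Lim}. As far as we know, neither question has been answered.

Our first task is to identify the sets $H$. The \emph{weight} of a marked ring is the number $k$ of preimages that a point of the outer component of its complement has in the inner one. It does not depend on the point, it satisfies $1\le k\le d-2$, and it becomes $d-1-k$ if the marking is reversed (see Section~\ref{sec:prelim}). We call $(k,\alpha)$ the \emph{type} of the marked ring and we put
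\[
H^k_{d,\alpha}=\{f\in\Rat_d:\ f\text{ has a marked ring of type }(k,\alpha)\}.
\]

\begin{thmA}
Let $\alpha$ be Diophantine and $1\le k\le d-2$. Then $H^k_{d,\alpha}$ is not empty, and $H(f_0,A_0)=H^k_{d,\alpha}$ for every $f_0\in\Rat_d$ and every marked ring $A_0$ of $f_0$ of type $(k,\alpha)$.
\end{thmA}

Thus Herman's questions concern the sets $H^1_{d,\alpha},\dots,H^{d-2}_{d,\alpha}$. The next two theorems answer (a) and (b) for all of them, with at most one exception.

\begin{thmB}
Let $\alpha$ be Diophantine, $1\le k\le d-2$ and $2k\ne d-1$. Then $H^k_{d,\alpha}$ is not locally closed in $\Rat_d$.
\end{thmB}

The reason is that, for these weights, a map can have two rings of the same type. Once one of them has degenerated, an arbitrarily small change in the rotation number of the other produces a point of the boundary. Letting the second ring degenerate too, we find that the boundary inherits the same defect.

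\begin{thmC}
Let $\alpha$ be Diophantine, $1\le k\le d-2$ and $2k\ne d-1$. Then $\partial H^k_{d,\alpha}$ is not locally compact. In particular, it is not a topological manifold, with or without boundary.
\end{thmC}

The hypothesis holds for $k=1$ in every degree $d\geq4$, and for all $k$ if $d$ is even. We do not decide the case $2k=d-1$, which includes cubic maps (see Remark~\ref{rem:balanced}).

The main difficulty in Theorem C is to let the modulus of a ring tend to zero without the map leaving $\Rat_d$ and without a new ring appearing in the limit. The a priori bounds of \cite{Lim} do not apply to our maps. We use instead the boundary behaviour of bounded holomorphic functions, which shows that the collapse has both properties for almost every twisting direction.

Section~\ref{sec:prelim} collects the linearisation theorems that we need and their consequences for rings. In Section~\ref{sec:model} we build a family of maps with $d-2$ nested invariant curves and we list their rings. Theorems A and B are proved in Section~\ref{sec:AB}, and Theorem C in Section~\ref{sec:C}.

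\section{Preliminaries}\label{sec:prelim}

We write $R_\beta(z)=e^{2\pi i\beta}z$ and $\A_r=\{e^{-r}<|z|<e^r\}$, and we normalise the modulus so that $\md\A_r=r$. A \emph{Diophantine class} is a set
\[
\Dio=\Dio(c,\tau)=\{\beta:\ |\beta-p/q|\ge cq^{-\tau}\text{ for all }p\in\mathbb Z,\ q\ge1\},\qquad c,\tau>0.
\]
A \emph{linearising coordinate} of a marked ring $A$ is a conformal map $\varphi$ onto a round annulus centred at $0$ which sends the inner side to the side of $0$. It is unique up to a constant factor and satisfies $\varphi\circ f=R_\alpha\circ\varphi$. The level curves of $|\varphi|$ are the \emph{leaves} of $A$. Preimages are always counted with multiplicity.

We use the following three linearisation theorems. The first one is usually stated on $\C/\mathbb Z$.

\begin{theorem}[Arnold \cite{Arn}, Risler \cite{Ris}]\label{thm:AR}
Fix a Diophantine class $\Dio$, numbers $0<s<r$, and $\eta>0$. There is $\varepsilon>0$ with the following property. If $\beta\in\Dio$ and $u:\A_r\to\C$ is holomorphic with $\sup|u-R_\beta|<\varepsilon$, then there are a number $\ell=\ell_\beta(u)\in\C^*$ and a univalent map $\chi:\A_s\to\A_r$ such that
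\begin{equation}\label{eq:AR}
\ell\cdot u\circ\chi=\chi\circ R_\beta,\qquad |\ell-1|<\eta,\qquad \sup|\chi-\id|<\eta.
\end{equation}
For fixed $\beta$, the number $\ell_\beta(u)$ depends holomorphically on $u$, and $\ell_\beta(R_\beta)=1$.
\end{theorem}

\begin{theorem}[Siegel \cite{Sie}]\label{thm:Siegel}
Consider a uniformly bounded family of holomorphic maps $g(z)=e^{2\pi i\beta}z+O(z^2)$ on a fixed disk around $0$, with all $\beta$ in one Diophantine class. Then the solutions $\xi(z)=z+O(z^2)$ of $g\circ\xi=\xi\circ R_\beta$ are defined and univalent on a common disk around $0$.
\end{theorem}

\begin{theorem}[Herman \cite{Her}, Yoccoz \cite{Yoc}]\label{thm:HY}
An analytic orientation preserving circle diffeomorphism with Diophantine rotation number is analytically conjugate to a rotation.
\end{theorem}

We call a Jordan curve \emph{invariant} if the map restricts to an orientation preserving homeomorphism of it. The next lemma is a standard count (compare \cite{Shi}).

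\begin{lemma}\label{lem:weight}
Let $f\in\Rat_d$, and cut $\rs$ along a non-empty finite collection of disjoint invariant curves. Each resulting domain $\Omega$ has a weight $\omega(\Omega)\ge0$ such that points outside $\overline\Omega$ have $\omega(\Omega)$ preimages in $\Omega$, and points of $\Omega$ have $\omega(\Omega)+1$. The weights add up to $d-1$. If $\omega(\Omega)=0$, then $f(\Omega)\subset\Omega$ and $\Omega$ lies in the Fatou set.
\end{lemma}

\begin{proof}
For finite $y,y'\notin\partial\Omega$, the difference between their numbers of preimages in $\Omega$ is the winding number of $(f-y)/(f-y')$ along $\partial\Omega$. As the boundary curves are invariant, this equals the winding number of $(z-y)/(z-y')$, which is $1_\Omega(y)-1_\Omega(y')$. So $\omega(\Omega)$ is well defined. Counting the $d$ preimages of a point that lies on none of the curves gives the sum. If $\omega(\Omega)=0$, the open set $f(\Omega)$ lies in $\overline\Omega$, hence in $\Omega$, and Montel's theorem applies.
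\end{proof}

The weight of a marked ring is the weight of the inner side of any leaf. Both sides contain Julia points, so $1\le k\le d-2$. Conversely, an annulus on which $f$ is conjugate to an irrational rotation lies in a ring, and not in a Siegel disk, as soon as both sides of one of its invariant curves have positive weight. Rings and their types are preserved by orientation preserving topological conjugacies.

Weights are also stable, in the following sense. Let $N$ be a compact annulus bounded by two leaves of a marked ring $A$ of $f$ of weight $k$.
\begin{itemize}
\item[$(*)$] If $g$ is close enough to $f$, then the inner side of every $g$-invariant curve that is essential in $N$ has weight $k$.
\end{itemize}
Indeed, a point of the outer component of $\rs\setminus A$ has no $g$-preimage in $N$, and by Rouch\'e's theorem it has $k$ of them on the inner side of $N$.

We next show that the correction $\ell$ is trivial when $u$ already has an invariant curve with the right rotation number.

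\begin{lemma}\label{lem:unique}
Given $0<s'<s$, the following holds for all small $\eta$. Suppose that $u$, $\ell$ and $\chi$ satisfy \eqref{eq:AR} on $\A_s$. Then $\chi(\A_s)\supset\A_{s'}$. If moreover $u$ has an invariant curve in $\A_{s'}$ that surrounds $0$ and has rotation number $\beta$, then $\ell=1$.
\end{lemma}

\begin{proof}
Let $s''=(s+s')/2$. For small $\eta$, the map $\chi^{-1}$ is defined on $\A_{s''}$ and lifts under $\exp$ to a map $Y$ of the strip $|\operatorname{Re}z|<s''$, with $Y-\id$ bounded and $|Y'-1|\le1/2$. We may also assume that $t=\log\ell$ satisfies $|t|<\min\{1,s''-s'\}$. A suitable lift of $u$ has an orbit $(z_n)$ above the invariant curve with $Y(z_{n+1}+t)=Y(z_n)+2\pi i\beta$. Hence
\[
Y(z_{n+1})-Y(z_n)=2\pi i\beta-tb_n,\qquad b_n=\int_0^1Y'(z_{n+1}+xt)\,dx,\qquad |b_n-1|\le\tfrac12 .
\]
The hypothesis on the rotation number says that $z_n/n\to2\pi i(\beta+m)$ for some $m\in\mathbb Z$. Averaging over $n$ we get $2\pi im=-tb$ for some $b$ with $|b-1|\le1/2$. Thus $m=0$, and then $t=0$.
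\end{proof}

Whenever we apply Theorem~\ref{thm:AR} with three widths $s'<s<r$, we take $\eta$ as in Lemma~\ref{lem:unique}.

Let $f_n\to f$ in $\Rat_d$, and let $A_n$ and $A$ be rings of $f_n$ and $f$. We write $A_n\to A$ if every compact subset of $A$ lies in $A_n$ for large $n$. This is the same as Carath\'eodory convergence: the kernel cannot be larger than $A$, because repelling cycles accumulate at every point of $\partial A$ and persist under perturbation.

\begin{lemma}\label{lem:cont}
Let $f_n\to f$ in $\Rat_d$ and let $A$ be a marked ring of $f$ of type $(k,\alpha)$. Let $A_n$ be rings of $f_n$, with rotation numbers in one Diophantine class, which contain a fixed neighbourhood of a leaf $\gamma$ of $A$. Then $A_n\to A$. For large $n$ the inner side of $\gamma$ defines a marking of $A_n$, whose type is $(k,\alpha_n)$ with $\alpha_n\to\alpha$. Suitably normalised, the linearising coordinates converge locally uniformly on $A$.
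\end{lemma}

\begin{proof}
Let $N$ be a compact annular neighbourhood of $\gamma$, bounded by leaves and contained in all the $A_n$. Both sides of $N$ contain repelling periodic points of $f$, and hence of $f_n$ for large $n$. So $N$ is essential in $A_n$ and the marking is defined.

Let $\varphi:A\to\A_{\md A}$ and $\varphi_n$ be linearising coordinates which agree at a point $z_0\in\gamma$. The $\varphi_n$ are univalent and do not vanish, so they form a normal family in the interior of $N$. Any limit $\varphi_\infty$ winds once around $0$ along $\gamma$, and satisfies $\varphi_\infty\circ f=\lambda\varphi_\infty$ with $\lambda$ a limit of $e^{2\pi i\alpha_n}$. Since $\alpha$ is irrational, the Laurent series of $\varphi_\infty\circ\varphi^{-1}$ has a single term. Therefore $\varphi_\infty=\varphi$ and $\lambda=e^{2\pi i\alpha}$. So $\alpha_n\to\alpha$, and the leaves of $A_n$ through $z_0$ converge to $\gamma$. By $(*)$ the weight of $A_n$ is $k$.

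Take $s'<s<r<\md A$ with $\varphi(\gamma)\subset\A_{s'}$. For large $n$, Theorem~\ref{thm:AR} applies to $u_n=\varphi\circ f_n\circ\varphi^{-1}$ with $\beta=\alpha_n$, and Lemma~\ref{lem:unique} gives $\ell=1$. Thus $f_n$ is conjugate to a rotation on an annulus containing $\varphi^{-1}(\A_{s'})$, and this annulus lies in $A_n$. Letting $s'\to\md A$ we obtain $A_n\to A$. The previous paragraph now applies to arbitrarily large $N$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\alpha$ be Diophantine. There are countably many open sets $W_j\subset\Rat_d$, bounded holomorphic functions $h_j:W_j\to\C$ and numbers $s_j>0$ such that $H^k_{d,\alpha}=\bigcup_j\{h_j=0\}$, and every map in $\{h_j=0\}$ has a marked ring of type $(k,\alpha)$ and modulus at least $s_j$.
\end{lemma}

\begin{proof}
Fix a rational number $r>0$, and put $s=r/2$ and $s'=r/4$. Let $\mathcal X_r$ be the set of pairs $(f,\psi)$, where $f$ has a marked ring $A$ of type $(k,\alpha)$ with $\md A>2r$, and $\psi$ is the restriction to $\overline{\A_{2r}}$ of the inverse of a linearising coordinate $A\to\A_{\md A}$. With the uniform spherical metric, $\mathcal X_r$ is separable.

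Let $(f,\psi)\in\mathcal X_r$. For $g$ in a small neighbourhood $W$ of $f$, Theorem~\ref{thm:AR} applies to $u_g=\psi^{-1}\circ g\circ\psi$ on $\A_r$. Put $h(g)=\ell_\alpha(u_g)-1$. If $h(g)=0$, then $g$ is conjugate to $R_\alpha$ on $\psi(\chi(\A_s))$. By $(*)$ this annulus lies in a marked ring of type $(k,\alpha)$, whose modulus is at least $s$.

Conversely, let $(g,\tilde\psi)\in\mathcal X_r$ be close to $(f,\psi)$. Then $\psi^{-1}(\tilde\psi(\Sc))$ is an invariant curve of $u_g$ in $\A_{s'}$ with rotation number $\alpha$, so $h(g)=0$ by Lemma~\ref{lem:unique}. Countably many such neighbourhoods cover $\mathcal X_r$. It remains to take the union over $r$.
\end{proof}

Finally we recall how a marked ring $A$ of $f$ is deformed (see \cite{BF,BFGH}). Let $\mu_A$ be the Beltrami coefficient that equals $\overline{(\varphi'/\varphi)}\big/(\varphi'/\varphi)$ on $A$, is extended to the iterated preimages of $A$ by pullback, and vanishes elsewhere. For $w\in\D$, let $\Psi_w$ be the quasiconformal homeomorphism with coefficient $w\mu_A$ that fixes $0$, $1$ and $\infty$. It depends holomorphically on $w$, and $\Psi_w\circ f\circ\Psi_w^{-1}\in\Rat_d$. In the coordinate $\zeta=\log\varphi$, the Beltrami equation on $A$ is solved by $\zeta\mapsto(\zeta+w\bar\zeta)/(1-w)$, which fixes the imaginary axis pointwise. Hence
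\begin{equation}\label{eq:mod}
\md\Psi_w(A)=\frac{1-|w|^2}{|1-w|^2}\,\md A .
\end{equation}
This formula uses only the values of the Beltrami coefficient on $A$.

\section{The model family}\label{sec:model}

Reversing the marking shows that $H^k_{d,\alpha}=H^{d-1-k}_{d,-\alpha}$. To prove Theorems B and C we may therefore assume that
\[
1\le k<k':=d-1-k .
\]
In this section we construct maps with nested invariant curves $\Gamma_1,\dots,\Gamma_{d-2}$, where the inner side of $\Gamma_j$ has weight $j$. The two curves that matter are $\Gamma_k$ and $\Gamma_{k'}$, since each of them has a side of weight $k$. The first will be the unit circle of a cubic Blaschke product, so that we can make it degenerate explicitly.

For $\theta\in\mathbb R$, $\kappa\in[1,2]$ and $x\in(0,\pi)$, put
\[
v=\frac{2\kappa\sin^3x}{\sin^2x+\kappa^2\cos^2x},\qquad \sigma=\cos x+\kappa v\cot x+iv,\qquad
B_{\theta,\kappa,x}(z)=e^{2\pi i\theta}z\,\frac{z^2-2\sigma z+1}{z^2-2\bar\sigma z+1}.
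\]
As $\sigma$ is not real, this map has degree $3$, with one finite pole on each side of $\Sc$. It is asymptotic to $e^{2\pi i\theta}z$ both at $0$ and at $\infty$.

\begin{lemma}\label{lem:blaschke}
The map $B_{\theta,\kappa,x}$ restricts to an orientation preserving homeomorphism of $\Sc$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item It is a diffeomorphism of $\Sc$ if $\kappa>1$, and it has a critical point on $\Sc$ if $\kappa=1$.
\item If $\theta-\alpha\notin\mathbb Z$, then for every $\kappa$ there is $x$ for which the rotation number is $\alpha$. If $\theta-\alpha$ is bounded away from $\mathbb Z$, all such $x$ lie in a compact subset of $(0,\pi)$ that does not depend on $\kappa$ or $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $B_{\theta,\kappa,x}(e^{iy})=e^{ib(y)}$, where
\[
b(y)=y+2\pi\theta+2\arg(\sigma-\cos y),\qquad b'(y)=1-\frac{2v\sin y}{|\sigma-\cos y|^2},
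\]
and the argument is taken in $(0,\pi)$. The function $X\mapsto|\sigma-X|^2-2\kappa v\sqrt{1-X^2}$ is convex on $[-1,1]$. By the choice of $v$ and $\sigma$, it vanishes together with its derivative at $X=\cos x$, so it is non-negative. Hence $b'\ge1-1/\kappa$, with equality at $y=x$. This proves the first assertion and (i).

As $x\to0$ we have $\sigma\to1$, so $b(y)\to y+2\pi\theta$ whenever $\cos y\ne1$. As $x\to\pi$ we have $\sigma\to-1$, so $b(y)\to y+2\pi(\theta+1)$ whenever $\cos y\neq-1$. Since $b$ is increasing, both limits are uniform in $y$, and they are also uniform in $\kappa$ and $\theta$. So the rotation number of the lift $b$, which is continuous in $x$, tends uniformly to $\theta$ and to $\theta+1$ at the two ends of $(0,\pi)$. This gives (ii).
\end{proof}

Fix a Diophantine number $\alpha\in\Dio(c,\tau)$ and let $\beta_n=\alpha+1/n$. The numbers $\beta_n$ lie in one Diophantine class. Indeed, if $1/n\le cq^{-\tau}/2$, then $|\beta_n-p/q|\ge cq^{-\tau}/2$. Otherwise
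\[
|\beta_n-p/q|\ge c(qn)^{-\tau}\ge c(c/2)^\tau q^{-\tau(\tau+1)}.
\]
For $\beta$ in the compact set $\{\alpha,\beta_1,\beta_2,\dots\}$ we define $\theta_0,\dots,\theta_{d-1}$ by
\[
\theta_k=\alpha,\qquad\theta_{k'}=-\beta,\qquad\theta_j=(j+2)\alpha\ \text{ for }j\notin\{k-1,k,k'\},\qquad\theta_{k-1}=\theta_{k+1}.
\]
All these numbers lie in one Diophantine class. The differences $\theta_j-\theta_{j-1}$ are irrational, so by compactness they are bounded away from $\mathbb Z$. Let $\mathcal P$ be the set of triples $p=(\beta,\kappa,x)$ for which $B=B_{\theta_{k+1},\kappa,x}$ has rotation number $\alpha$ on $\Sc$. By Lemma~\ref{lem:blaschke}, $\mathcal P$ is compact and every pair $(\beta,\kappa)$ occurs in it.

Given $p\in\mathcal P$, consider the quadratic maps
\[
Q_j(z)=z\,\frac{e^{2\pi i\theta_{j-1}}+e^{2\pi i\theta_j}z}{1+z}
\]
and the list
\[
(G_1,\dots,G_{d-2})=(Q_1,\dots,Q_{k-1},B,Q_{k+2},\dots,Q_{d-1}).
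\]
For $1\le i\le d-3$, the map $G_i$ near $\infty$ and the map $G_{i+1}$ near $0$ are asymptotic to the same rotation. We join them by Shishikura's surgery \cite{Shi}, in a form that is uniform in $p$.

Let $M$ be large, and place $G_i$ at scale $M^{2i}$ by setting $\tilde G_i(z)=M^{2i}G_i(M^{-2i}z)$. In the coordinate $\zeta=M^{-2i-1}z$, the maps $\tilde G_i$ and $\tilde G_{i+1}$ read $M^{-1}G_i(M\zeta)$ and $MG_{i+1}(\zeta/M)$. By Theorem~\ref{thm:Siegel} and Koebe's theorem, they are conjugate to their common rotation $R$ by univalent maps $\xi^-$ and $\xi^+$ with $\xi^\pm=\id+O(1/M)$ on $\A_2$, uniformly in $p$. By normality and uniqueness of the normalised linearisations, $\xi^\pm$ depend continuously on $p$.

Fix a smooth function $\rho$ equal to $0$ for $|\zeta|\le e^{-1/2}$ and to $1$ for $|\zeta|\ge e^{1/2}$, and let
\[
\xi=(1-\rho)\xi^-+\rho\,\xi^+ .
\]
For large $M$ this map is $C^1$-close to the identity on $\overline{\A_1}$, so it is a $2$-quasiconformal embedding there. Let $N_i$ be the annulus $\xi(\A_1)$, seen in the coordinate $z$. We define $F_p$ to be $\xi\circ R\circ\xi^{-1}$ on $N_i$, and $\tilde G_i$ on the $i$-th component of $\rs\setminus\bigcup N_i$, counted outwards from $0$. The definitions agree near $\partial N_i$. So $F_p$ is a quasiregular map of $\rs$, and it depends continuously on $p$.

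The finite poles of the maps $G_i$ stay in a compact subset of $\C^*$. We fix $M$, independent of $p$, so large that the finite poles of $\tilde G_i$ lie in the $i$-th component. Then $F_p$ has $d-1$ finite poles and a simple pole at $\infty$, so it has degree $d$.

The $d-3$ curves $\xi(\Sc)\subset N_i$ and the circle $|z|=M^{2k}$ are disjoint and invariant. We call them $\Gamma_1,\dots,\Gamma_{d-2}$, counting outwards. Then $\Gamma_k$ is the circle. Each $\Gamma_j$ has rotation number $\theta_j$ and surrounds exactly $j$ poles.

The map $F_p$ sends each $N_i$ onto itself, preserves there the image under $\xi$ of the standard complex structure, and is holomorphic elsewhere. Pull these structures back by the first entry map to $\bigcup N_i$, and use the standard structure at points that never enter. The result is $F_p$-invariant and has dilatation at most $2$. Hence there is a $2$-quasiconformal homeomorphism $\Phi$, fixing $0$, $1$ and $\infty$, such that $\Phi\circ F_p\circ\Phi^{-1}\in\Rat_d$. We call every rational map of this form, for any such $\Phi$, a \emph{realisation} of $F_p$.

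\begin{prop}\label{prop:model}
Let $f=\Phi\circ F_p\circ\Phi^{-1}$ be a realisation of $F_p$, where $p=(\beta,\kappa,x)\in\mathcal P$.
\begin{enumerate}[label=(\roman*)]
\item The curve $\Phi(\Gamma_{k'})$ is a leaf of a ring $A$. Marked by the side of $\infty$, it has type $(k,\beta)$.
\item If $\kappa>1$, then $f\in H^k_{d,\alpha}$.
\item If $\kappa=1$, then $A$ is the only marked ring of $f$ of weight $k$.
\item There is $L>0$, independent of $p$ and $\Phi$, such that $\{|z|>L\}$ lies in a Siegel disk of $f$ centred at $\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $\Gamma_j$ also for $\Phi(\Gamma_j)$. Counting preimages of $\infty$, we see that the bounded side of $\Gamma_j$ has weight $j$. So each of the $d-1$ components of $\rs\setminus\bigcup\Gamma_j$ has weight $1$.

For $j\ne k$, the map $f$ is conjugate to a rotation on an annulus around $\Gamma_j$. Hence $\Gamma_j$ is a leaf of a ring, which has type $(j,\theta_j)$ when marked by the side of $0$. Taking $j=k'$ and reversing the marking gives (i). If $\kappa>1$, the same argument applies to $j=k$ by Lemma~\ref{lem:blaschke} and Theorem~\ref{thm:HY}, which gives (ii). Statement (iv) follows from Theorem~\ref{thm:Siegel}, applied to $G_{d-2}$ at $\infty$, and from the compactness of the family of normalised $2$-quasiconformal maps.

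Now let $\kappa=1$, so that $\Gamma_k$ contains a critical point, and let $A'$ be any ring of $f$. We claim that $A'$ meets some $\Gamma_j$. If not, a leaf $\gamma$ of $A'$ splits a component of $\rs\setminus\bigcup\Gamma_j$ into two domains whose weights add up to $1$. One of them, say $\Omega$, has weight $0$. By Lemma~\ref{lem:weight} it is forward invariant and lies in the Fatou set, so $\Omega\subset A'$. Both sides of $\gamma$ contain Julia points, so $\partial\Omega$ must contain some $\Gamma_j$ besides $\gamma$. If $j\neq k$, then $\Gamma_j$ lies in the Fatou set and hence in $A'$, contrary to our assumption. If $j=k$, then $\Omega$ contains a one-sided neighbourhood of the critical point. Its image meets both sides of $\Gamma_k$, because this is true for $B$ and $\Sc$. This contradicts $f(\Omega)\subset\Omega$ and proves the claim.

The orbit closure of a point of $A'\cap\Gamma_j$ is a leaf of $A'$ contained in $\Gamma_j$, so it equals $\Gamma_j$. Rings contain no critical points, so $j\ne k$. The two markings of $A'$ have weights $j$ and $d-1-j$. Therefore weight $k$ occurs only for $j=k'$, with the marking in (i). This proves (iii).
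\end{proof}

\begin{corollary}\label{cor:seq}
There are maps $f_{n,m}$, $f_n$, $f_\infty$ in $\Rat_d$, with marked rings $A_{n,m}$, $A_n$, $A_\infty$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item We have $f_{n,m}\to f_n$ as $m\to\infty$, and $f_n\to f_\infty$ as $n\to\infty$. In both limits the rings and their linearising coordinates converge.
\item We have $f_{n,m}\in H^k_{d,\alpha}$ and $f_n\notin H^k_{d,\alpha}$.
\item The ring $A_\infty$ has type $(k,\alpha)$, and it is the only marked ring of $f_\infty$ of weight $k$.
\item For all these maps, $\{|z|>L\}$ lies in a Siegel disk centred at $\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $p_{n,m}\in\mathcal P$ with $\beta=\beta_n$ and $\kappa=1+1/m$, and a realisation $f_{n,m}=\Phi_{n,m}\circ F_{p_{n,m}}\circ\Phi_{n,m}^{-1}$. For each $n$, pass to a subsequence in $m$ along which $(p_{n,m},\Phi_{n,m})$ converges to some $(p_n,\Phi_n)$. Then $f_{n,m}$ converges uniformly on $\rs$ to $f_n=\Phi_n\circ F_{p_n}\circ\Phi_n^{-1}$. So $f_n$ is rational, and it is a realisation with $\beta=\beta_n$ and $\kappa=1$. In the same way, a subsequence of $(f_n)_{n\ge2}$ converges to a realisation $f_\infty$ with $\beta=\alpha$ and $\kappa=1$.

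Take the rings given by Proposition~\ref{prop:model}(i). They contain the images of the annuli $N_{k'-1}$, and these images converge. So Lemma~\ref{lem:cont} applies and gives (i). The other statements follow from Proposition~\ref{prop:model}, since $\beta_n\neq\alpha$ in $\mathbb R/\mathbb Z$ for $n\ge2$.
\end{proof}

\section{Proofs of theorems A and B}\label{sec:AB}

To prove Theorem A we stretch the ring until the map becomes a singular perturbation of $R_\alpha$, with all its zeros and poles close to $0$ or to $\infty$. In that region Theorem~\ref{thm:AR} describes the maps with a thick ring as a graph over a connected base.

\begin{proof}[Proof of Theorem A]
Consider a path $(f_t,A_t)$ as in the definition of $H(f_0,A_0)$, and mark each $A_t$ so that its rotation number is $\alpha$. Since $\alpha\ne-\alpha$ in $\mathbb R/\mathbb Z$, Lemma~\ref{lem:cont} shows that these markings are locally compatible and that the weight is locally constant. Hence $H(f_0,A_0)\subset H^k_{d,\alpha}$.

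For the converse, let $k'=d-1-k$. For $\mathbf a=(a_i,b_i,c_i,e_i)\in\C^{2d}$ put
\[
P_{\mathbf a}(z)=\frac{\prod_{i=1}^{k+1}(z-a_i)}{\prod_{i=1}^{k}(z-b_i)}\cdot\frac{\prod_{i=1}^{k'}(1-c_iz)}{\prod_{i=1}^{k'+1}(1-e_iz)},
\]
so that $P_0=\id$. Let $X$ be a small polydisk centred at $0$ with the hyperplanes $a_i=b_j$ and $c_i=e_j$ removed. Then $X$ is path connected, and $P_{\mathbf a}$ has degree $d$ for $\mathbf a\in X$.

If the polydisk is small enough, Theorem~\ref{thm:AR} applies to $u_{\mathbf a}=e^{2\pi i\alpha}P_{\mathbf a}$ with $(s',s,r)=(1/2,1,2)$. The map
\[
g_{\mathbf a}=\ell_\alpha(u_{\mathbf a})\,u_{\mathbf a},\qquad\mathbf a\in X,
\]
is conjugate to $R_\alpha$ on $\chi(\A_1)\supset\A_{1/2}$. The invariant curve $\chi(\Sc)\subset\A_{1/2}$ surrounds $k$ poles. So $g_{\mathbf a}$ has a marked ring of type $(k,\alpha)$ that contains $\A_{1/2}$. In particular $H^k_{d,\alpha}$ is not empty. By Lemma~\ref{lem:cont}, this ring varies continuously with $\mathbf a\in X$.

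It remains to join an arbitrary pair $(f,A)$ of type $(k,\alpha)$ to one of these. Deform $A$ along $w\in[0,1)$. By \eqref{eq:mod} its modulus tends to infinity. Since the M\"obius group is connected, we may also conjugate so that $0$ and $\infty$ lie in the inner and outer components of the complement of the ring. By Teichm\"uller's modulus theorem \cite[Chapter II]{LV}, the ring then contains round annuli centred at $0$ of arbitrarily large modulus. Thus, after rescaling, $(f,A)$ can be joined for every $n$ to a pair $(\hat f_n,\hat A_n)$ with $\hat A_n\supset\A_n$.

The ring $\hat A_n$ contains no zeros or poles. By Lemma~\ref{lem:weight}, there are $k+1$ zeros and $k$ poles on its inner side, and $k'$ zeros and $k'+1$ poles on its outer side. Hence $\hat f_n=\lambda_nP_{\mathbf a_n}$ with $\lambda_n\in\C^*$ and $\mathbf a_n\to0$, and $\mathbf a_n\in X$ for large $n$.

Normalise the linearising coordinate of $\hat A_n$ to fix $1$. Any limit of these coordinates is a univalent map $\C^*\to\C^*$ that fixes $1$ and winds once around $0$ along $\Sc$, so it is the identity. It follows that $\lambda_n\to e^{2\pi i\alpha}$ and that the leaf through $1$ converges to $\Sc$. Therefore $g_{\mathbf a_n}=\ell_n\hat f_n$ with $\ell_n\to1$. For large $n$ we can apply Lemma~\ref{lem:unique} to $u=\hat f_n$, $\ell=\ell_n$ and the conjugacy $\chi$ of $g_{\mathbf a_n}$. We obtain $\hat f_n=g_{\mathbf a_n}$. The two rings coincide because both contain $\A_{1/2}$.
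\end{proof}

\begin{proof}[Proof of Theorem B]
Write $H=H^k_{d,\alpha}$, where we may assume that $k<d-1-k$. The set $H$ is locally closed if and only if $\partial H=\overline H\setminus H$ is closed. By Corollary~\ref{cor:seq}, the maps $f_n$ belong to $\partial H$ and converge to $f_\infty\in H$.
\end{proof}

\begin{remark}\label{rem:balanced}
The condition $2k\neq d-1$ is essential to this argument. Two disjoint leaves of weight $(d-1)/2$ bound an annulus of weight $0$, so by Lemma~\ref{lem:weight} they lie in the same ring. Hence no map has two rings of this weight.
\end{remark}

\section{Proof of theorem C}\label{sec:C}

We keep the notation $H=H^k_{d,\alpha}$, with $k<d-1-k$, and the maps of Corollary~\ref{cor:seq}. We first show that $f_\infty$ belongs to a holomorphic disk of maps at which $H$ fails to be locally closed.

\begin{lemma}\label{lem:disk}
There are quasiconformal homeomorphisms $\Psi_w$ of $\rs$, fixing $\infty$ and depending holomorphically on $w\in\D$, such that $g_w=\Psi_w\circ f_\infty\circ\Psi_w^{-1}$ belongs to $\Rat_d$ and the following hold.
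\begin{enumerate}[label=(\roman*)]
\item Every $g_w$ lies in $H$ and is a limit of points of $\partial H$.
\item The only marked ring of $g_w$ of weight $k$ has modulus $\dfrac{1-|w|^2}{|1-w|^2}\md A_\infty$.
\item The map $\Psi_w$ is conformal on $\{|z|>L\}$, and $\Psi_w(z)=z+O(1/z)$ at $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi^{n,m}_w$ be the normalised solution for the coefficient $w\mu_{A_{n,m}}$, as in Section~\ref{sec:prelim}. For $w$ in a compact subset of $\D$ these maps are uniformly quasiconformal. For $z\ne0,1,\infty$, the functions $w\mapsto\Psi_w^{n,m}(z)$ are holomorphic and omit $0$, $1$ and $\infty$. After passing to subsequences, we can therefore assume that
\[
\Psi^{n,m}_w\to\Psi^n_w\quad(m\to\infty),\qquad\Psi^n_w\to\Psi_w\quad(n\to\infty),
\]
uniformly on $\rs$ and locally uniformly in $w$. The limits are quasiconformal in $z$ and holomorphic in $w$.

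The maps $\Psi_w^{n,m}\circ f_{n,m}\circ(\Psi^{n,m}_w)^{-1}$ lie in $H$. Their uniform limit $\Psi^n_w\circ f_n\circ(\Psi^n_w)^{-1}$ is rational and lies in $\overline H$. It is conjugate to $f_n$, so it lies in $\partial H$. As $n\to\infty$ these maps converge to $g_w$, which is thus rational. It lies in $H$ because it is conjugate to $f_\infty$. This proves (i).

Since the linearising coordinates converge, $\mu_{A_{n,m}}\to\mu_{A_n}$ pointwise on $A_n$, and $\mu_{A_n}\to\mu_{A_\infty}$ pointwise on $A_\infty$. When uniformly quasiconformal maps converge and their coefficients converge pointwise on an open set, the limit map has the limit coefficient there \cite[Chapter IV]{LV}. Applying this twice, we find that $\Psi_w$ has coefficient $w\mu_{A_\infty}$ on $A_\infty$. Now (ii) follows from \eqref{eq:mod} and Corollary~\ref{cor:seq}(iii).

By Corollary~\ref{cor:seq}(iv), all the maps $\Psi^{n,m}_w$ are conformal on $\{|z|>L\}$, and hence so is $\Psi_w$. Its Laurent coefficients at $\infty$ are holomorphic in $w$. Composing with an affine map that depends holomorphically on $w$, we obtain (iii) without affecting (i) or (ii).
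\end{proof}

The normalisation in (iii) makes the family bounded, as in the Bers embedding of Teichm\"uller space. Fatou's theorem has been applied to holomorphic disks in that setting by Shiga \cite{Shg}, and we use it in the same way.

\begin{lemma}\label{lem:fatou}
The map $w\mapsto g_w$ is holomorphic, and at almost every $\zeta\in\Sc$ it has a nontangential limit $g_\zeta\in\Rat_d$.
\end{lemma}

\begin{proof}
Choose distinct points $y_1,y_2,y_3\in\C$. Let $a_1,\dots,a_d$ and $b_1,\dots,b_d$ be the preimages of $y_1$ and $y_2$ under $f_\infty$, and let $c$ be a preimage of $y_3$. Since $f_\infty(\infty)=\infty$, all these points lie in a finite set $S\subset\C$. Write $z^w=\Psi_w(z)$. Then
\begin{equation}\label{eq:formula}
\frac{g_w(z)-y_1^w}{g_w(z)-y_2^w}=\frac{y_3^w-y_1^w}{y_3^w-y_2^w}\ \prod_{i=1}^d\frac{(z-a_i^w)(c^w-b_i^w)}{(z-b_i^w)(c^w-a_i^w)},
\end{equation}
because both sides have the same zeros and poles and agree at $c^w$. In particular, $g_w$ is holomorphic in $w$.

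Enlarge $L$ so that $S\subset\{|z|\le L\}$. By Lemma~\ref{lem:disk}(iii) and the area theorem, $|z^w|\le2L$ for all $z\in S$ and $w\in\D$. By Fatou's theorem, these bounded holomorphic functions of $w$ have nontangential limits almost everywhere. The difference of two of them is bounded and never vanishes, so by the theorem of F.~and M.~Riesz its limit is non-zero almost everywhere. At almost every $\zeta$, therefore, distinct points of $S$ have distinct finite limits. At such a point no cancellation occurs in the limit of \eqref{eq:formula}, and $g_w$ converges to a map of degree $d$.
\end{proof}

It remains to check that no ring of type $(k,\alpha)$ survives or is created in the limit.

\begin{lemma}\label{lem:privalov}
For almost every $\zeta\in\Sc$ we have $g_\zeta\notin H$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:cover}, there are an index $j$ and a set $E\subset\Sc\setminus\{1\}$ of positive measure such that $g_\zeta\in W_j$ and $h_j(g_\zeta)=0$ for all $\zeta\in E$. We argue as in the proof of Privalov's uniqueness theorem (see \cite[Chapter VI]{GM}).

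Let $T_\zeta$ be the interior of the convex hull of $\zeta$ and $\{|w|\le1/2\}$. By Egorov's theorem we may assume that $E$ is compact, and that $g_w\to g_\zeta$ as $w\to\zeta$ in $T_\zeta$, uniformly for $\zeta\in E$. Then $\{g_\zeta:\zeta\in E\}$ is a compact subset of $W_j$. So there is $r<1$ such that $g_w\in W_j$ for all $w$ in
\[
U=\{|w|>r\}\cap\bigcup_{\zeta\in E}T_\zeta .
\]
Replace $E$ by a compact subset of positive measure and small diameter. Then $U$ is a Jordan domain with rectifiable boundary. The set $E\subset\partial U$ has positive length, and hence positive harmonic measure in $U$. The function $w\mapsto h_j(g_w)$ is bounded and holomorphic in $U$, and it tends to $0$ at every point of $E$. So it vanishes identically.

By Lemma~\ref{lem:cover}, every $g_w$ with $w\in U$ has a marked ring of weight $k$ and modulus at least $s_j$. But by Lemma~\ref{lem:disk}(ii), the modulus of the only such ring tends to $0$ as $w$ tends to a point of $E$. This is a contradiction.
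\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemmas~\ref{lem:fatou} and~\ref{lem:privalov}, there is $\zeta\in\Sc$ such that $g_\zeta=\lim_{r\to1}g_{r\zeta}$ exists in $\Rat_d$ and does not belong to $H$. Since $g_{r\zeta}\in H$, we have $g_\zeta\in\partial H$. By Lemma~\ref{lem:disk}(i), every $g_{r\zeta}$ lies in $\overline{\partial H}\setminus\partial H$. Hence $\partial H$ is not open in its closure. A locally compact subspace of a Hausdorff space is always open in its closure, so $\partial H$ is not locally compact.
\end{proof}

\begin{remark}
For $d\geq4$, Theorems B and C also hold for the full locus $\bigcup_kH^k_{d,\alpha}$ of maps having a ring of rotation number $\alpha$. Indeed, take $k=1$ in Section~\ref{sec:model}. The proof of Proposition~\ref{prop:model}(iii) shows that $f_n$ has no ring of rotation number $\pm\alpha$, and that $A_\infty$ is the only such ring of $f_\infty$. The rest of the argument is unchanged.
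\end{remark}

\end{document}
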